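\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\tdlc}{t.d.l.c.\xspace}
\newcommand{\bS}{\mathbf{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of the structure theorem\\ for locally linear totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caprace and Stulemeijer determined the structure of the totally disconnected locally compact groups in which some compact open subgroup is linear over a local field. We give a short proof of their theorem. The group is made to act on a finite product of simple algebraic groups, and every subgroup in the statement is read off from this action. The argument needs no radical theory, no structure lattice and no topology on automorphism groups.
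\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a local field. A topological group is \textbf{linear} over $k$ if it has a continuous injective homomorphism to some $GL_n(k)$. It is \textbf{locally solvable}, or \textbf{locally abelian}, if one of its open subgroups is solvable, or abelian. An infinite profinite group is \textbf{hereditarily just-infinite} (h.j.i.) if each non-trivial closed normal subgroup of each of its open subgroups is open.

This note concerns the totally disconnected locally compact (\tdlc) groups with a linear compact open subgroup. The basic examples are the groups $\bS(k)/Z$, where $\bS$ is an absolutely almost simple, simply connected algebraic $k$-group and $Z$ is the center of $\bS(k)$. We call such a group \textbf{standard} over $k$, and \textbf{isotropic} if $\bS$ is isotropic over $k$. In the terminology of \cite{CS15}, the isotropic standard groups are the \emph{topologically simple algebraic groups}, and the compact open subgroups of standard groups are the \emph{algebraic} compact h.j.i.\ groups.

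Our purpose is to give a short proof of the following theorem of P.-E.~Caprace and T.~Stulemeijer \cite[Theorem~1.1]{CS15}.

\begin{theorem}\label{thm:main}
Suppose that some compact open subgroup of a \tdlc group $G$ is linear over a local field $k$. Then there are closed characteristic subgroups
\[
R\leq G_1\leq G_0\leq G,
\]
with $R$ locally solvable and $G_0$ open of finite index. There are also integers $0\leq l\leq m$, local fields $k_1,\dots,k_m$ with the characteristic and residue characteristic of $k$, and non-trivial closed normal subgroups $M_1,\dots,M_m$ of $H_0=G_0/R$, such that the following hold.
\begin{enumerate}[(i)]
\item For $i\leq l$, the group $M_i$ is an isotropic standard group over $k_i$. It is compactly generated and abstractly simple.
\item For $j>l$, the group $M_j$ is h.j.i., and is a compact open subgroup of a standard group over $k_j$.
\item A non-trivial closed normal subgroup of $H_0$ contains either some $M_i$ with $i\leq l$, or an open subgroup of some $M_j$ with $j>l$.
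\item The group $H_1=G_1/R$ equals $M_1\cdots M_m\cong M_1\times\dots\times M_m$. It is closed in $H_0$ and compactly generated, and $H_0/H_1$ is locally abelian.
\end{enumerate}
\end{theorem}

The proof in \cite{CS15} starts by dividing $G$ by the $[A]$-regular radical of Caprace--Reid--Willis \cite{CRW17}. It refines Pink's description \cite{P98} of compact linear groups to obtain a direct product of h.j.i.\ groups. It identifies the factors with the atoms of the structure lattice of the quotient, and maps a finite index subgroup of the quotient to their abstract commensurators. The latter are given the Aut-topology of Barnea--Ershov--Weigel \cite{BEW11}, which is compared with the Braconnier topology. The groups $M_i$ are then identified by means of a closed image theorem of Burger--Mozes \cite{BM96} and the open mapping theorem.

Two observations replace this apparatus. The first is that Pink's description is already canonical enough. For every small compact open subgroup $V$ of $G$, the closed derived group of $V$, modulo its largest solvable normal subgroup, is a compact open subgroup of one fixed product $S$ of standard groups. Hence $G$ acts on $S$ before any radical has been constructed, and $R$ can be defined as the kernel. The second is that compact open subgroups of $S$ have finite index in their normalisers. This settles the comparison between the topologies of $G/R$ and $S$, so that $\Aut(S)$ can be treated as an abstract group.

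Apart from textbook facts on algebraic groups, the proof quotes four results: Riehm's theorem on normal subgroups, the classical description of open and normal subgroups of a standard group, and two corollaries from Pink's paper. They are stated as Theorems~\ref{thm:riehm}, \ref{thm:tits}, \ref{thm:rigid} and~\ref{thm:pink}. All four are also used in \cite{CS15}, and they concern only groups that are given as linear. The passage from these results to an arbitrary $G$ is proved here in full.

The idea of exploiting Pink's rigidity theorem through commensurators is due to \cite{BEW11}. Its use for Theorem~\ref{thm:main}, with the $M_i$ arising from inner automorphisms, is due to \cite{CS15}. For second countable $p$-adic Lie groups, a closely related decomposition had been found by Ph.~Wesolek \cite{W15}. More recently, C.~Reid \cite{R21} used the structure lattice to decompose groups that are locally isomorphic to finite products of just infinite groups.

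The version of the theorem in \cite[Theorem~5.1]{CS15} also specifies that $R$ is the $[A]$-regular radical. That radical is the smallest closed normal subgroup with locally C-stable quotient \cite[\S6]{CRW17}. Here, as in \cite{CS15}, a \tdlc group is \textbf{locally C-stable} if no non-trivial element has an open centraliser and no non-trivial compact abelian subgroup has an open normaliser. We recover this identification as a by-product.

\begin{cor}\label{cor:radical}
The subgroup $R$ constructed below is the smallest closed normal subgroup of $G$ with locally C-stable quotient. It is also the largest locally solvable closed normal subgroup of $G$.
\end{cor}

Lastly, we derive the principal application given in \cite{CS15}.

\begin{cor}\label{cor:simple}
Let $G$ be as in Theorem~\ref{thm:main} and topologically simple. Then $G$ is locally solvable or is an isotropic standard group. The second alternative holds if $G$ is non-discrete and compactly generated.
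\end{cor}

\subsection*{Conventions}

Isomorphisms and automorphisms of topological groups are bicontinuous, and the word ``characteristic'' refers to such automorphisms. We write $[x,y]=xyx^{-1}y^{-1}$, and $X'$ denotes the \emph{closure} of the derived subgroup of $X$. Local fields are non-Archimedean. Nothing is lost by this: over $\mathbf R$ or $\mathbf C$ a linear profinite group is finite, so $G$ would be discrete and one could take $R=G$. References to \cite{CS15} follow the numbering of its arXiv version.

\section{Standard groups}

Throughout this section $T=\bS(k)/Z$ is a standard group.

\subsection{Open subgroups and normal subgroups}

\begin{lem}\label{lem:dense}
Every open subgroup of $T$ is non-solvable and has trivial centraliser in $T$. In particular, $T$ is non-discrete and has trivial center.
\end{lem}

\begin{proof}
Open subgroups of $\bS(k)$ are Zariski-dense in $\bS$, see \cite[\S I.2.5]{M91}. Hence $Z$ is the finite kernel of $\bS(k)\to\bS^{\mathrm{ad}}(k)$, and every open subgroup of $T$ has Zariski-dense image in the adjoint group $\bS^{\mathrm{ad}}$. That group is non-solvable and has trivial center.
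\end{proof}

\begin{theorem}[Riehm]\label{thm:riehm}
A closed normal subgroup of a compact open subgroup of $\bS(k)$ is open or is contained in $Z$. Consequently, the compact open subgroups of $T$ are h.j.i.
\end{theorem}

\begin{proof}
See \cite{R70}. The consequence follows by taking preimages in $\bS(k)$.
\end{proof}

\begin{theorem}\label{thm:tits}
If $T$ is not isotropic, then it is compact. If $T$ is isotropic, then it is non-compact, compactly generated and abstractly simple, and all its proper open subgroups are compact.
\end{theorem}

\begin{proof}
See \cite[Theorems (BTR) and (T)]{P82} for the assertions on compactness, and \cite{T64} for simplicity. In the isotropic case these results concern the subgroup $\bS(k)^+$, which is all of $\bS(k)$ because $\bS$ is simply connected. For this equality and for compact generation, see \cite[\S I.2.3]{M91}.
\end{proof}

\subsection{Rigidity}

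\begin{theorem}[Pink]\label{thm:rigid}
For $i=1,2$, let $T_i=\bS_i(k_i)/Z_i$ be a standard group.
\begin{enumerate}[(a)]
\item Every isomorphism between compact open subgroups of $\bS_1(k_1)$ and $\bS_2(k_2)$ extends to an isomorphism $\bS_1(k_1)\to\bS_2(k_2)$.
\item Every isomorphism between compact open subgroups of $T_1$ and $T_2$ agrees on an open subgroup with an isomorphism $T_1\to T_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is contained in \cite[Corollary~0.3]{P98}. For (b), recall that $Z_i$ is finite, so small compact open subgroups of $T_i$ lift isomorphically to $\bS_i(k_i)$. Restrict the given isomorphism, lift it, and extend it by (a). The extension maps center to center, so it descends.
\end{proof}

\section{Products of standard groups}

In this section $S=S_1\times\dots\times S_m$ is a product of $m\geq 0$ standard groups. Applying Lemma~\ref{lem:dense} to each factor shows that open subgroups of $S$ have trivial centraliser.

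\subsection{Subgroups with open normaliser}

The next lemma rests on a familiar commutator argument, which also appears in \cite[\S3.2]{CS15}.

\begin{lem}\label{lem:normal}
Let $N$ be a closed subgroup of $S$ with open normaliser. If $N$ projects non-trivially to $S_i$, then $N\cap S_i$ is open in $S_i$.
\end{lem}

\begin{proof}
Choose a compact open subgroup $W$ of $S_i$ normalising $N$, and an element $n\in N$ with non-trivial $i$-th coordinate. By Lemma~\ref{lem:dense}, some $w\in W\cap n^{-1}Wn$ does not commute with $n$. Then $1\neq[n,w]\in N\cap W$. So $N\cap W$ is a non-trivial closed normal subgroup of $W$, and it is open by Theorem~\ref{thm:riehm}.
\end{proof}

\begin{lem}\label{lem:three}
Let $D$ be a compact open subgroup of $S$.
\begin{enumerate}[(a)]
\item A solvable subgroup of $S$ normalised by $D$ is trivial.
\item The group $D'$ is open in $S$.
\item The group $D$ has finite index in $N_S(D)$.
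\end{enumerate}
\end{lem}

\begin{proof}
(a) The closure of the subgroup is solvable, so it contains no open subgroup of any $S_i$. By Lemma~\ref{lem:normal}, all its projections are trivial.

(b) Put $D_i=D\cap S_i$. The group $D_i'$ is non-trivial by Lemma~\ref{lem:dense}, hence open in $S_i$ by Theorem~\ref{thm:riehm}. Moreover $D'\geq\prod_i D_i'$.

(c) We have $N_S(D)\leq\prod_i N_{S_i}(D_i)$, so it suffices to see that each open subgroup $N_{S_i}(D_i)$ is compact. This is clear if $S_i$ is compact. Otherwise $S_i$ is simple and $1\neq D_i\neq S_i$. The normaliser is then a proper open subgroup, and Theorem~\ref{thm:tits} applies.
\end{proof}

\subsection{Extension of local isomorphisms}

\begin{prop}\label{prop:extend}
Every isomorphism $\alpha\colon A\to B$ between compact open subgroups of $S$ extends to a unique automorphism of $S$. Every automorphism of $S$ permutes the factors $S_i$.
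\end{prop}

\begin{proof}
We begin with a remark, as in \cite[\S2.3]{BEW11}: if two open homomorphisms $\beta,\gamma$ from an open subgroup $X\leq S$ to $S$ agree on an open subgroup $W$, then they are equal. Indeed, for $x\in X$ and $w\in W\cap x^{-1}Wx$ we have
\[
\beta(x)\beta(w)\beta(x)^{-1}=\beta(xwx^{-1})=\gamma(xwx^{-1})=\gamma(x)\beta(w)\gamma(x)^{-1}.
\]
So $\gamma(x)^{-1}\beta(x)$ centralises an open subgroup of $S$, and is trivial. Taking $X=S$ gives uniqueness.

For existence, consider the groups $N_i=\alpha(A\cap S_i)$. They are non-trivial closed normal subgroups of $B$, and they meet pairwise trivially. Let $J_i$ be the set of $j$ such that $N_i$ projects non-trivially to $S_j$. For $j\in J_i$, the group $N_i$ contains an open subgroup of $S_j$, by Lemma~\ref{lem:normal}. Hence $J_1,\dots,J_m$ are non-empty, pairwise disjoint subsets of $\{1,\dots,m\}$. Thus $J_i=\{\sigma(i)\}$ for a permutation $\sigma$, and $N_i$ is a compact open subgroup of $S_{\sigma(i)}$.

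Theorem~\ref{thm:rigid}(b) now provides isomorphisms $S_i\to S_{\sigma(i)}$ that agree with $\alpha$ near the identity. Their product is an automorphism of $S$ that permutes the factors. It agrees with $\alpha$ on an open subgroup, hence on $A$ by the initial remark. The last assertion follows, since any automorphism is the unique extension of its restriction to a compact open subgroup.
\end{proof}

From now on we identify $S$ with the normal subgroup of inner automorphisms in the abstract group $\Aut(S)$. Thus $\beta s\beta^{-1}=\beta(s)$ for $\beta\in\Aut(S)$ and $s\in S$.

\section{From a compact linear group to a global action}

\subsection{Pink's decomposition}

\begin{theorem}[Pink]\label{thm:pink}
A compact subgroup $\Gamma$ of $GL_n(k)$ has closed normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that $\Gamma/\Gamma_1$ is finite, $\Gamma_1/\Gamma_2$ is abelian, $\Gamma_3$ is solvable, and $\Gamma_2/\Gamma_3\cong\pi(\Delta)$. Here $\pi\colon\widetilde{\mathbf H}\to\mathbf H$ is the universal cover of a connected adjoint semisimple group over a local field $E$ with the characteristic and residue characteristic of $k$, and $\Delta$ is a compact open subgroup of $\widetilde{\mathbf H}(E)$.
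\end{theorem}

\begin{proof}
See \cite[Corollary~0.5]{P98}.
\end{proof}

The group $\widetilde{\mathbf H}$ is a product of Weil restrictions of absolutely almost simple, simply connected groups $\bS_i$ over finite separable extensions $k_i$ of $E$, see \cite[\S I.1.7]{M91}. So $\widetilde{\mathbf H}(E)=\prod_i\bS_i(k_i)$, and the kernel of $\pi$ on this group is its center. Therefore $\pi(\Delta)$ is isomorphic to a compact open subgroup of the product $S=S_1\times\dots\times S_m$ of the standard groups $S_i=\bS_i(k_i)/Z_i$.

For the rest of the paper, let $G$ be as in Theorem~\ref{thm:main}. Apply the above to a linear compact open subgroup $\Gamma$ of $G$, and put $U=\Gamma_1$ and $P=\Gamma_2$. We retain only the following data:
\begin{itemize}
\item a compact open subgroup $U\leq G$ and a closed normal subgroup $P$ of $U$ with $U/P$ abelian;
\item a continuous homomorphism $f\colon P\to S$ with solvable kernel and open image $D=f(P)$.
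\end{itemize}

\subsection{Construction of the action}

\begin{prop}\label{prop:action}
The map $f$ extends to a homomorphism $\rho\colon G\to\Aut(S)$. Moreover, for each $a\in\Aut(G)$ there is $\hat a\in\Aut(S)$ such that $\rho(a(g))=\hat a\rho(g)\hat a^{-1}$ for all $g\in G$.
\end{prop}

\begin{proof}
Let $V$ be an open subgroup of $U$. Then $V'\leq P$. The group $f(V\cap P)$ is compact and of finite index in $D$, hence open in $S$. Since $f(V')\geq f(V\cap P)'$, Lemma~\ref{lem:three}(b) shows that $f(V')$ is a compact open subgroup of $S$. By Lemma~\ref{lem:three}(a), it has no non-trivial solvable normal subgroup. As $\Ker f$ is solvable, it follows that
\[
V'\cap\Ker f\ \text{ is the largest solvable normal subgroup of }V'.
\]

Now let $a\in\Aut(G)$ and take $V=U\cap a^{-1}(U)$. The isomorphism $a\colon V'\to a(V)'$ matches the largest solvable normal subgroups of these two compact groups. It therefore induces an isomorphism $f(V')\to f(a(V)')$. By Proposition~\ref{prop:extend}, there is a unique $\hat a\in\Aut(S)$ with
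\begin{equation}\label{eq:hat}
\hat a(f(x))=f(a(x))\qquad\text{for all }x\in(U\cap a^{-1}(U))'.
\end{equation}

Given $a,b\in\Aut(G)$, let $W$ be an open subgroup of $U$ such that $b(W)$ and $ab(W)$ lie in $U$. By \eqref{eq:hat}, the automorphisms $\widehat{ab}$ and $\hat a\hat b$ agree on the open subgroup $f(W')$, so they are equal. Thus $a\mapsto\hat a$ is a homomorphism.

Define $\rho(g)=\widehat{c_g}$, where $c_g$ is conjugation by $g$. The required formula follows from $c_{a(g)}=ac_ga^{-1}$. Finally, if $g\in P$, then \eqref{eq:hat} shows that $\rho(g)$ acts on $f(U')$ as conjugation by $f(g)$. Hence $\rho(g)=f(g)$.
\end{proof}

\section{The global structure}

\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
R=\Ker\rho,\qquad G_0=\{g\in G\mid \rho(g)(S_i)=S_i\text{ for all }i\}.
\]
We identify $H=G/R$ with the subgroup $\rho(G)$ of $\Aut(S)$, and always give it the quotient topology from $G$. Further set
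\[
L=H\cap S,\qquad M_i=H\cap S_i,\qquad H_1=M_1\cdots M_m,\qquad G_1=\rho^{-1}(H_1).
\]
Inner automorphisms preserve each factor, so $R\leq G_1\leq G_0$. Also, $L$ is normal in $H$ and each $M_i$ is normal in $H_0=G_0/R$.

For $a\in\Aut(G)$, conjugation by $\hat a$ preserves $H$ and permutes the $S_i$, hence permutes the $M_i$. So Proposition~\ref{prop:action} shows that $R$, $G_1$ and $G_0$ are characteristic in $G$.

\begin{claim}\label{cl:R}
The group $R$ is closed and locally solvable, and $G_0$ is open of finite index.
\end{claim}

For $u\in U$ and $x\in P$ we have $\rho(u)(f(x))=\rho(uxu^{-1})=f(uxu^{-1})$. An automorphism of $S$ is determined by its restriction to $D$, and it permutes the factors. Therefore
\begin{align*}
R\cap U&=\{u\in U\mid f(uxu^{-1})=f(x)\text{ for all }x\in P\},\\
G_0\cap U&=\{u\in U\mid f(uxu^{-1})\in S_i\text{ for all }i\text{ and all }x\in f^{-1}(S_i)\}.
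\end{align*}
Both sets are closed, because $f$ is continuous. A subgroup that meets an open subgroup in a closed set is closed, so $R$ and $G_0$ are closed. The index of $G_0$ is at most $m!$, so $G_0$ is open. Finally $R\cap U$ is solvable, since $R\cap P=\Ker f$ is solvable and $U/P$ is abelian.

\begin{claim}\label{cl:top}
The group $L$ is open in $S$ and closed in $H$. The topologies induced on $L$ by $S$ and by $H$ coincide.
\end{claim}

The group $L$ contains $D=f(P)=\rho(P)$, so it is open in $S$. Both topologies restrict on $D$ to the quotient topology from $P$, since $P$ is compact and $S$ and $H$ are Hausdorff.

The compact open subgroup $\rho(U)$ of $H$ normalises $D$. Hence
\[
D\leq\rho(U)\cap L\leq N_S(D).
\]
By Lemma~\ref{lem:three}(c), the group $\rho(U)\cap L$ is a finite union of cosets of $D$. So, for the topology of $H$, it is compact and contains $D$ as an open subgroup. It follows that $L$ is closed in $H$, and that $D$ is open in $L$ for both topologies. Two group topologies that agree on a common open subgroup are equal.

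\begin{claim}\label{cl:M}
Each $M_i$ is non-trivial and closed in $H_0$. After reordering, (i) and (ii) hold.
\end{claim}

By Claim~\ref{cl:top}, the group $M_i=L\cap S_i$ is closed in $H$ and is, as a topological group, an open subgroup of $S_i$. In particular it is non-trivial. If it is not compact, then $S_i$ is isotropic and $M_i=S_i$ by Theorem~\ref{thm:tits}, which also gives compact generation and simplicity. If it is compact, then it is h.j.i.\ by Theorem~\ref{thm:riehm}. We list the non-compact $M_i$ first, and let $l$ be their number.

\begin{claim}
The group $G_1$ is closed, and (iv) holds.
\end{claim}

Inside $S$, the group $H_1$ is the topological direct product of the $M_i$, and is an open subgroup of $L$. By Claim~\ref{cl:top}, it carries the same topology inside $H$ and is closed in $H$. Hence $G_1$ is closed. The group $H_1$ is compactly generated because each $M_i$ is.

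Since $H_1$ is open in $L$, the profinite group $\rho(U)\cap H_0$ has an open subgroup $V$ with $V\cap L\leq H_1$. As $U/P$ is abelian, we get $[V,V]\leq V\cap D\leq H_1$. So the image of $V$ is an abelian open subgroup of $H_0/H_1$.

\begin{claim}
Assertion (iii) holds.
\end{claim}

Let $N$ be a closed normal subgroup of $H_0$, and let $1\neq n\in N$. As a non-trivial automorphism of $S$, the element $n$ cannot fix the open subgroup $H_1$ pointwise. So it moves some $x\in M_i$, for some $i$, and then $1\neq[n,x]\in N\cap M_i$. Thus $N\cap M_i$ is a non-trivial closed normal subgroup of $M_i$. By Claim~\ref{cl:M}, it equals $M_i$ if $i\leq l$, and is open in $M_i$ if $i>l$.

\medskip
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
We first check that $H$ is locally C-stable. Let $W$ be an open subgroup of $H$. Then $W\cap L$ is open in $S$, so no non-trivial element of $H$ centralises it. In particular, no non-trivial element centralises $W$. If $W$ normalises an abelian subgroup $A\leq H$, then $A\cap L=1$ by Lemma~\ref{lem:three}(a). Hence $[A,W\cap L]\leq A\cap L=1$, and so $A=1$.

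Next let $N$ and $K$ be closed normal subgroups of $G$, with $N$ locally solvable and $G/K$ locally C-stable. We show that $N\leq K$. Choose a compact open subgroup $V\leq G$ with $N\cap V$ solvable. The image of $N\cap V$ in $G/K$ is trivial: otherwise the last non-trivial term of its closed derived series would be a compact abelian subgroup with open normaliser. For $n\in N$ and $v\in V\cap n^{-1}Vn$ we then have $[n,v]\in N\cap V\leq K$. So $nK$ has an open centraliser in $G/K$, and $n\in K$.

Taking $N=R$ gives the first assertion, and taking $K=R$ gives the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
If $R=G$, then $G$ is locally solvable. Otherwise $R=1$ and $m\geq1$. The open normal subgroup $G_0$ then contains $M_1\neq1$, so topological simplicity gives $G=G_0=M_1$. An infinite profinite group is not topologically simple, so $M_1$ is not compact and is an isotropic standard group. For the last assertion, a theorem of G.~Willis \cite{W07} states that a non-discrete, compactly generated, topologically simple \tdlc group has no solvable compact open subgroup.
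\end{proof}

\end{document}
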